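\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{que}[equation]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sha}{III}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
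\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\title{Generators for $y^2 + xy - t^d y = x^3$ and valuations of character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=p^e$ be any prime power and let $d=q+1$. We determine the Mordell--Weil group of the elliptic curve $y^2+xy-t^dy=x^3$ over $\FF_{q^2}(t)$. Davis and Occhipinti constructed a subgroup of finite but undetermined index when $p\geq 5$ and $q\not\equiv 11 \bmod 12$. We attach explicit points to every separable cubic polynomial over $\FF_q$. Together with the torsion, they generate a subgroup whose index is an explicit power of $p$, equal to $1$ exactly when $e\leq 2$ or $q\in\{8,16,32\}$. In all other cases the missing generators are obtained by dividing explicit combinations of these points by $q$. We also compute the regulator, and show that the order of the Tate--Shafarevich group is the square of the index. The proofs rest on the $p$-adic valuations of a family of multiplicative character sums.
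\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=p^e$ is a power of an arbitrary prime, $d=q+1$, $k=\FF_{q^2}$, and $\mu_d\subseteq k^*$ is the group of $d$-th roots of unity. By a \emph{cubic} we mean a monic separable polynomial of degree three in $\FF_q[s]$. For a cubic $f$ and a character $\chi$ of $\mu_d$, with the convention $\chi(0)=0$, put
\begin{equation} \label{the sum}
S_f(\chi) := \sum_{s\in k}\chi\big(f(s)^{q-1}\big).
\end{equation}
If $\chi^3\neq 1$, this is a real number between $-2q$ and $2q$. Davis and Occhipinti \cite{DO} asked how often $2q-S_f(\chi)$ vanishes for split $f$, because non-vanishing yields independent points on a certain elliptic curve. To decide whether points \emph{generate} the Mordell--Weil group, one needs to know about divisibility as well.

\begin{que}
For a fixed $\chi$, what is the largest power of $p$ dividing all the numbers $2q-S_f(\chi)$?
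\end{que}

Let $W$ be the ring of Witt vectors of $\bar k$, let $v$ be its valuation, and let $\omega\colon \bar k^*\to W^*$ be the Teichm\"uller character. Write $\chi_i$ for the restriction of $\omega^i$ to $\mu_d$, and put
\[
g:=\gcd(3,d),\qquad I:=\{i\in\ZZ/d\ZZ : 3i\neq 0\}.
\]

\begin{defn} \label{walk def}
For $i\in I$, put $\epsilon(i)=1$, $0$ or $-1$ according as the fractional part $\{i/d\}$ lies in $(0,\frac13)$, $(\frac13,\frac23)$ or $(\frac23,1)$. The partial sums $w_j:=\sum_{0\leq r<j}\epsilon(p^ri)$ form a walk on $\ZZ$ of period $2e$. Set
\[
n(i):=\#\{0\leq r<2e:\epsilon(p^ri)=1\},\qquad h(i):=\max_j w_j-\min_j w_j,\qquad \delta(i):=\frac{n(i)-h(i)}{2}.
\]
These depend only on the orbit of $i$ under multiplication by $p$. That orbit contains $qi=-i$, and so $0\leq h(i)\leq n(i)\leq e$.
\end{defn}

\begin{thm} \label{valuation theorem}
For each $i\in I$, the minimum of $v\big(2q-S_f(\chi_i)\big)$ over all cubics $f$ is $n(i)$.
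\end{thm}

We turn to the application. Let $K=k(t)$, and let $E_d$ be the elliptic curve over $K$ given by
\begin{equation} \label{the curve}
E_d:\quad y^2+xy-t^dy=x^3.
\end{equation}
The point $(0,0)$ has order $3$. For $p\geq 5$, Davis and Occhipinti showed that $E_d(K)$ has rank $d-g$, and they produced points from one family of lines on the Fermat surface
\[
\F_d:\quad x_0^d+x_1^d+x_2^d+x_3^d=0.
\]
These points generate a subgroup of finite index if $q\equiv 1\bmod 4$, and one $\mu_d$-orbit of them does so if $q\equiv 7\bmod 12$ \cite[Theorems~1.11 and 1.12]{DO}. They fail to have full rank for $q=11$ and $q=71$. The index is left as an open problem in \cite[\S 9]{DO}.

If all lines on $\F_d$ are allowed, finite index for every $q$ follows from Shimada's theorem that the lines span a sublattice of $\NS(\F_d)$ of $p$-power index \cite{Shm01}. Harashita \cite{Har26} shows that the quotient is killed by $q$. Nevertheless, no collection of curves on $\F_d$ gives generators of $E_d(K)$ when $q$ is odd; see Remark~\ref{lines remark}. We therefore enlarge the supply of points.

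\begin{defn} \label{point def}
Let $f$ be a cubic with roots $\beta_0,\beta_1,\beta_2\in\bar k$, and let $\alpha\in k$ be one of the $d$ solutions of $\alpha^d\disc(f)=1$. Regard $\bar k(s)$ as a cubic extension of $\bar k(t)$ through $t=\alpha f(s)$, and put
\begin{equation} \label{parametrization}
X_j:=-\frac{(s-\beta_j)(s^q-\beta_j)}{f'(\beta_j)}\qquad (j=0,1,2).
\end{equation}
Lagrange interpolation gives $X_0+X_1+X_2+1=0$, and $\prod_j f'(\beta_j)=-\disc(f)$ gives $X_0X_1X_2=t^d$. Hence
\begin{equation} \label{to weierstrass}
(x,y)=(-X_0X_2,\,-X_0^2X_2)
\end{equation}
is a point of $E_d(\bar k(s))$. We write $P_{f,\alpha}$ for its trace to $E_d(\bar k(t))$, and $V$ for the group generated by $(0,0)$ and all the $P_{f,\alpha}$.
\end{defn}

The point $P_{f,\alpha}$ lies in $E_d(K)$, and reordering the roots can only change its sign (Lemma~\ref{rationality}). Split cubics give the points that come from lines, including those of \cite{DO}. Our main results are the following.

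\begin{thm} \label{main theorem 1}
For every prime power $q$ we have $E_d(K)\cong \ZZ/3\ZZ\oplus\ZZ^{d-g}$, and the following hold.
\begin{enumerate}
\item The quotient $E_d(K)/V$ is a finite $p$-group, and
\[
(E_d(K)/V)\otimes W\cong\bigoplus_{i\in I}W/p^{\delta(i)}W,
\]
with $\mu_d$ acting on the $i$-th summand through $\chi_i$.
\item We have $V=E_d(K)$ if and only if $e\leq 2$ or $q\in\{8,16,32\}$.
\item For $\zeta\in\mu_d$, choose an integer $\gamma_\zeta\equiv\sum_{i\in I}p^{e-\delta(i)}\chi_i(\zeta)\bmod qW$. For each pair $(f,\alpha)$ there is a point $Q_{f,\alpha}\in E_d(K)$ with
\[
q\,Q_{f,\alpha}\equiv\sum_{\zeta\in\mu_d}\gamma_\zeta P_{f,\zeta\alpha}\pmod{\text{torsion}}.
\]
The points $(0,0)$, $P_{f,\alpha}$ and $Q_{f,\alpha}$ generate $E_d(K)$.
\end{enumerate}
\end{thm}

\begin{thm} \label{main theorem 2}
For every prime power $q$, the regulator and the Tate--Shafarevich group satisfy
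\[
\Reg(E_d/K)=\frac gd\prod_{i\in I}p^{h(i)},\qquad |\Sha(E_d/K)|=[E_d(K):V]^2=\prod_{i\in I}p^{n(i)-h(i)}.
\]
\end{thm}

We also extend the single-orbit theorem of \cite{DO}, and compute the index in it.

\begin{thm} \label{main theorem 3}
Let $V_f$ be generated by $(0,0)$ and the $\mu_d$-translates of one point $P_{f,\alpha}$. It has finite index in $E_d(K)$ if and only if $S_f(\chi_i)\neq 2q$ for all $i\in I$, and then
\[
[E_d(K):V_f]^2=\Big(\frac gd\Big)^{g-1}\prod_{i\in I}\frac{2q-S_f(\chi_i)}{p^{h(i)}}.
\]
The index is finite in each of the following cases:
\begin{enumerate}
\item $q\equiv 1\bmod 3$ and $f=s^3-1$;
\item $p=3$ and $f=s^3-s-c$, where $c\in\FF_q$ has non-zero trace to $\FF_3$;
\item $q$ is any sufficiently large prime power and $f$ is a suitable irreducible cubic.
\end{enumerate}
\end{thm}

\begin{eg}
For prime $q$, and in particular for $q=11$ and $q=71$, we have $V=E_d(K)$ and $\Sha(E_d/K)=0$. For $q=27$, the only non-zero values of $\delta$ are $\delta(7)=\delta(21)=1$. Thus $V$ has index $9$ and $\Sha(E_d/K)$ has order $81$.
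\end{eg}

\begin{eg}
For $q=5$ and $f=s^3+2s+1$, the numbers $2q-S_f(\chi_i)$ are $10,1,10$, so $V_f$ is all of $E_6(K)$. The point displayed in \cite[Example~1.14]{DO} belongs to $q=7$ and $f=s^3-1$. There the numbers are $16$ once and each of $28$, $10+6\sqrt2$, $10-6\sqrt2$ twice, so $V_f$ has index $64$.
\end{eg}

Theorems~\ref{main theorem 1} and \ref{main theorem 2} are modeled on Ulmer's results for the Legendre curve \cite{Ulm14,Ulm14b}, which include the same relation between $\Sha$ and an index. Our $h(i)$ is a three-letter version of his height of an orbit, and our use of crystalline cohomology follows Shioda \cite{Shi91}, Dummigan \cite{Dum95} and \cite{Ulm14b}. For the Legendre curve, one orbit of points has a Gram matrix in closed form. Here the Gram matrices have the irregular eigenvalues $2q-S_f(\chi)$, so we let $f$ vary and argue one prime at a time. For the closely related Hessian family, the asymptotic size of the product $|\Sha|\cdot\Reg$ was found by Griffon \cite{Gri17}.

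In outline, we view the Mordell--Weil lattice as a Hermitian module of rank one over a quotient of $\ZZ[\mu_d]$. At each maximal ideal not containing $p$, we find a vector of unit length in the span of our points, and such a vector is a local generator. Above $p$, the length of a generator has valuation $h(i)$, while Theorem~\ref{valuation theorem} says that the best of our points has valuation $n(i)$.

\subsection*{Notation and conventions}
Surfaces are over $\bar k$ unless stated otherwise, and $\E_d$ is the minimal elliptic surface of $E_d$. We write $\Lambda$ for $E_d(\bar k(t))$ modulo torsion. It carries the $\QQ$-valued height pairing $\langle\,,\rangle$ of \cite{Shi90}, and $\Reg$ is formed with this pairing, without logarithmic factors. For $\zeta\in\mu_d$, the symbol $[\zeta]$ denotes both the element of the group ring and the automorphism $(x,y,t)\mapsto(x,y,\zeta t)$. Thus $[\zeta]P_{f,\alpha}=P_{f,\zeta\alpha}$. Characters are extended linearly to group rings, and we fix an embedding $W\subseteq\CC$. Results of \cite{DO} are numbered as in the arXiv version.

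\section{The elliptic surface and the Fermat surface}

We first record the geometry of $\E_d$ in a form valid in all characteristics.

\begin{lem} \label{fibers}
The following hold.
\begin{enumerate}
\item The fiber of $\E_d$ over $0$ has type $I_{3d}$. The fiber over $\infty$ has type $I_0$, $IV^*$ or $IV$ for $d\equiv 0$, $1$ or $2\bmod 3$. All other fibers are irreducible. Every component over $0$ or $\infty$ is stable under $\mu_d$ and under $\Gal(\bar k/k)$.
\item The torsion subgroup of $E_d(\bar k(t))$ is generated by $(0,0)$. For $P,Q\in\Lambda$ and $\zeta\in\mu_d$, the number $\langle P,[\zeta]Q-Q\rangle$ is an integer.
\item The rank of $\Lambda$ is at most $d-g$, with equality if and only if $\NS(\E_d)$ has rank $b_2(\E_d)$. No character $\chi$ with $\chi^3=1$ occurs in $\Lambda\otimes\CC$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Delta=-t^{3d}(1+27t^d)$ and $c_4=1+24t^d$, which gives the finite fibers. Put $\kappa=\lceil d/3\rceil$ and $u=1/t$. At infinity there is the model $y^2+u^\kappa xy-u^{3\kappa-d}y=x^3$, and Tate's algorithm gives the stated type in every characteristic.

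The curve is a Tate curve over $k((t^d))$. The component met by a point over $\bar k((t))$ is therefore read off from the valuation of its Tate parameter, which both groups preserve. If the fiber at infinity is singular, its three simple components are met by the three multiples of $(0,0)$. Hence they, and with them all components, are stable.

(2) By (1), the section $[\zeta]Q-Q$ meets the identity component of every fiber. Such sections form a torsion-free group and pair integrally with $\Lambda$ \cite[\S 8]{Shi90}. In particular, every torsion point is fixed by $\mu_d$, and so comes from the curve (\ref{the curve}) with exponent $1$. The trivial lattice of that curve has discriminant $\pm9$, so its torsion has order at most $3$.

(3) We have $\chi(\OO_{\E_d})=\kappa$ and $b_2=12\kappa-2$, so the first claim is the Shioda--Tate formula. The same computation with exponent $g$ in place of $d$ gives rank $0$ over $\bar k(t^{d/g})$. This is the second claim.
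\end{proof}

\begin{lem} \label{rationality}
An even permutation of the roots of $f$ fixes $P_{f,\alpha}$, and an odd permutation negates it. Moreover $P_{f,\alpha}\in E_d(K)$.
\end{lem}

\begin{proof}
The formulas (\ref{to weierstrass}) have the inverse $X_0=y/x$, $X_2=-x^2/y$. They identify $E_d$ birationally with the curve $X_0+X_1+X_2+1=0$, $X_0X_1X_2=t^d$. Exchanging $X_0$ and $X_2$ fixes $x$, so it is negation. A cyclic permutation is an automorphism of order $3$ of a genus one curve with non-constant $j$-invariant. It is thus a translation by a $3$-torsion point, and does not change a sum of three points. Finally, $\Gal(\bar k/k)$ acts on the roots of $f$ by even permutations.
\end{proof}

As in \cite[\S2]{DO}, let $T=\mu_d^3$ act on $\F_d$ by scaling $x_0,x_1,x_2$. Write $\bar\tau\in\mu_d$ for the product of the coordinates of $\tau\in T$, and let $T_E$ be the kernel of $\tau\mapsto\bar\tau$. Let
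\[
\rho\colon\F_d\to Y:=\F_d/T_E
\]
be the quotient map. On the chart $x_3=1$, put $X_j=x_j^d$ and $t=x_0x_1x_2$. Then $Y$ is the normal $\mu_d$-cover $t^d=X_0X_1X_2$ of the plane $\F_d/T\cong\PP^2$. Being a quotient of a smooth surface, it has a $\QQ$-valued intersection pairing on Weil divisors.

Let $U\subseteq Y$ be the complement of the four irreducible curves $\rho(\{x_j=0\})$. By (\ref{to weierstrass}), $U$ is also the complement in $\E_d$ of the three torsion sections and the fibers over $0$ and $\infty$. Restricting a divisor to $U$ and summing its points on the generic fiber thus gives an equivariant surjection $\Sigma\colon\Cl(Y)\to\Lambda$. We put
\[
\phi_*:=\Sigma\circ\rho_*\colon\NS(\F_d)=\Pic(\F_d)\to\Lambda.
\]
On lines, this is the map of \cite{DO} taken modulo torsion.

\begin{defn}
For $P,Q\in\Lambda$, put $H(P,Q):=\sum_{\zeta\in\mu_d}\langle P,[\zeta]Q\rangle[\zeta]\in\QQ[\mu_d]$. This is linear in $P$ over the group ring, and Hermitian for the involution $[\zeta]\mapsto[\zeta^{-1}]$.
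\end{defn}

\begin{lem} \label{height lemma}
Let $\chi\neq1$ be a character of $\mu_d$. For $D,D'\in\Cl(Y)$ and $A,A'\in\NS(\F_d)$,
\begin{align*}
\chi\big(H(\Sigma D,\Sigma D')\big)&=-\sum_{\zeta\in\mu_d}\chi(\zeta)\,(D\cdot[\zeta]D'),\\
\chi\big(H(\phi_*A,\phi_*A')\big)&=-\sum_{\tau\in T}\chi(\bar\tau)\,(A\cdot\tau A').
\end{align*}
\end{lem}

\begin{proof}
Allow complex coefficients. In the first formula we may replace $D$ and $D'$ by their components in the eigenspaces for $\chi$ and $\chi^{-1}$. It then reads $\langle\Sigma D,\Sigma D'\rangle=-D\cdot D'$.

Every curve in $Y\setminus U$ or in $\E_d\setminus U$ is $\mu_d$-stable. Hence $D$ and $D'$ are closures of divisors on $U$, and the closures of these divisors in either surface are orthogonal to all boundary curves. On $\E_d$ they are in particular orthogonal to the trivial lattice, so their intersection number there is $-\langle\Sigma D,\Sigma D'\rangle$.

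Now pull back from both surfaces to a smooth compactification $Z$ of $U$ dominating them. All four pullbacks are orthogonal to every curve in $Z\setminus U$. The two pullbacks of $D$ differ by a divisor supported in $Z\setminus U$, as do the two pullbacks of $D'$. So the intersection numbers on $Y$ and on $\E_d$ agree.

The second formula follows from the first, because $\rho_*A\cdot\rho_*A'=\sum_{\tau\in T_E}A\cdot\tau A'$.
\end{proof}

\begin{lem} \label{lines lemma}
Let $L$ be a line on $\F_d$. Either $\phi_*L=P_{f,\alpha}$ for some split cubic $f$, or $\phi_*L$ is fixed by $[\zeta^2]$ for all $\zeta\in\mu_d$.
\end{lem}

\begin{proof}
Suppose that $L$ contains a point with two vanishing coordinates. The tangent plane there cuts $\F_d$ in $d$ lines of the form $x_a=\xi x_b$, $x_{a'}=\xi'x_{b'}$, where $\{a,b,a',b'\}=\{0,1,2,3\}$, and $L$ is one of these. Say $3\notin\{a,b\}$. Scaling $x_a$ and $x_b$ by $\zeta$ preserves $L$, and this element of $T$ has image $\zeta^2$ in $\mu_d$.

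Otherwise $L$ has a parametrization $x_3=1$, $x_j=\alpha_j(s-\beta_j)$, with $\alpha_j\neq0$, with the $\beta_j$ distinct, and with $\beta_0=0$ and $\beta_1=1$. The equation of $\F_d$ says
\[
\sum\alpha_j^d=\sum\alpha_j^d\beta_j=\sum\alpha_j^d\beta_j^q=0,\qquad\sum\alpha_j^d\beta_j^{q+1}=-1.
\]
The second and third sums show that $\beta_2\in\FF_q$. With $f=\prod(s-\beta_j)$, the resulting Vandermonde system has the unique solution $\alpha_j^d=-1/f'(\beta_j)$. Hence $x_j^d$ is given by (\ref{parametrization}), and $t=\alpha f(s)$ with $\alpha=\alpha_0\alpha_1\alpha_2$.
\end{proof}

\section{Intersections of curves on $Y$}

The formulas of Definition~\ref{point def} define a morphism $\PP^1\to Y$. Let $C_{f,\alpha}$ be the push-forward of $\PP^1$, so that $\Sigma C_{f,\alpha}=P_{f,\alpha}$. Its image in $\PP^2$ is a Ballico--Hefez curve, in the parametrization of \cite{FHK11}. Put
\[
\Theta_f:=2q-\sum_{s\in k,\ f(s)\neq0}[f(s)^{q-1}]\in\ZZ[\mu_d],
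\]
so that $\chi(\Theta_f)=2q-S_f(\chi)$. The next proposition extends the computation for lines in \cite[\S\S4--5]{DO} to all cubics. We prove it by lifting $C_{f,\alpha}$ to a graph of Frobenius on a product of curves. Such graphs were used to construct points in \cite{Ulm13}.

\begin{prop} \label{height prop}
If $\chi^3\neq1$, then $\chi\big(H(P_{f,\alpha},P_{f,\alpha})\big)=2q-S_f(\chi)$.
\end{prop}

\begin{proof}
Let $\C$ be the smooth projective curve $z^d=f(u)$, with $\mu_d$ acting on $z$. Its $q$-power Frobenius endomorphism satisfies $\Fr\circ\zeta=\zeta^{-1}\circ\Fr$. The cover $u\colon\C\to\PP^1$ is branched at the roots of $f$ and at $\infty$, with inertia groups of orders $d$ and $d/g$. The character $\chi$ is non-trivial on each of them.

Define $\pi\colon\C\times\C\to Y$ by
\[
X_j=-\frac{(u-\beta_j)(u'-\beta_j)}{f'(\beta_j)},\qquad t=\alpha zz'.
\]
The $X_j$ span the same space as $1$, $u+u'$ and $uu'$. So the composite map to $\PP^2$ is the finite morphism $\C\times\C\to\Sym^2\PP^1$ of degree $2d^2$. It follows that $\pi$ is a finite morphism of degree $2d$. It is therefore the quotient by the group generated by the pairs $(\zeta,\zeta^{-1})$ and the exchange of factors.

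Write $C=C_{f,\alpha}$, and let $\Gamma_\zeta$ be the graph of $\zeta\circ\Fr$. Then $\pi_*\Gamma_\zeta=d\,[\zeta]C$. The pairs $(\zeta,\zeta^{-1})$ preserve $\Gamma_1$, so $\pi^*C=\Gamma_1+\Gamma_1'$, where $\Gamma_1'$ is the transpose. The projection formula gives
\[
d\,(C\cdot[\zeta]C)=\Gamma_1\cdot\Gamma_\zeta+\Gamma_1'\cdot\Gamma_\zeta=q\,L(\zeta)+\#\{P\in\C:\Fr^2P=\zeta P\}.
\]
Here $L(\zeta)$ is the intersection number of the diagonal with the graph of $\zeta$.

We multiply by $\chi(\zeta)$ and sum. The graphs of the elements of $\mu_d$ add up to the pullback of the diagonal of $\PP^1$, so $\sum_\zeta L(\zeta)=2d$. For $\zeta\neq1$, the number $L(\zeta)$ counts fixed points. Each ramification point therefore contributes minus the order of its inertia group to $\sum_\zeta(\chi(\zeta)-1)L(\zeta)$, for a total of $-4d$. Thus $\sum_\zeta\chi(\zeta)L(\zeta)=-2d$.

The points in the last term lie over $\PP^1(k)$. Over an unbranched $s\in k$ there are $d$ of them, each with $\zeta=f(s)^{q-1}$. At a ramification point the possible $\zeta$ form a coset of the inertia group, which contributes $0$. Altogether $\sum_\zeta\chi(\zeta)\,(C\cdot[\zeta]C)=-2q+S_f(\chi)$, and Lemma~\ref{height lemma} finishes the proof.
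\end{proof}

\section{Valuations of the character sum}

In this section we prove Theorem~\ref{valuation theorem}. Given $\chi$, write $\psi(x)=\chi(x^{q-1})$; this is a character of $k^*/\FF_q^*$. The substitution $s\mapsto s^q$ shows that $S_f(\chi)=S_f(\chi^{-1})$. For $c\in\FF_q$, we write $S_c$ for the sum (\ref{the sum}) formed with the polynomial $s(s+1)(s+c)$, which is a cubic when $c\neq0,1$. For odd $q$, let $a_f$ be the trace of Frobenius of the elliptic curve $y^2=f(x)$ over $\FF_q$.

\begin{lem} \label{special values}
The following hold.
\begin{enumerate}
\item If $\chi$ has order $2$, then $2q-S_f(\chi)=a_f^2$. For some cubic $f$ this equals $1$.
\item If $\chi$ has order $3$, then $2q-S_f(\chi)=d$.
\item If $\chi$ has order greater than $3$, then $S_0=S_1=q$ and $\sum_{c\neq0,1}(2q-S_c)=q(q+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The curve $y^2=f(x)$ has $q^2+1+S_f(\chi)=q^2+1-(a_f^2-2q)$ points over $k$. There is an elliptic curve over $\FF_q$ with trace $1$, by \cite[Theorem~4.6]{Sch87}.

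(2) Here $q\equiv2\bmod3$, so the genus one curve $z^3=f(u)$ has $q+1$ points over $\FF_q$. It therefore has $(q+1)^2$ points over $k$. This number is also $q^2+3+2S_f(\chi)$.

(3) For $p\geq5$ this is in \cite[\S7]{DO}, and the following argument works for all $p$. Taking the classes of $s$ and $s+1$ is a bijection from $k\setminus\FF_q$ to the ordered pairs of distinct non-trivial elements of $k^*/\FF_q^*$. So if $\psi'$, $\psi''$ and $\psi'\psi''$ are non-trivial characters of this group, then $\sum_{s\notin\FF_q}\psi'(s)\psi''(s+1)=2$. This gives $S_0=S_1=(q-2)+2$. Next, $\sum_{c\in\FF_q}\psi(s+c)$ equals $q-1$ for $s\in\FF_q$ and $-1$ otherwise. Hence $\sum_{c\in\FF_q}S_c=(q-1)(q-2)-2$, and the claim follows.
\end{proof}

Fix $i\in I$, represented by an integer $0<i<d$, and put $\theta=i/d$. Let $k'$ be the extension of $k$ of degree $r$, and put $N=|k'|-1$ and $a=\theta N$. For $0\leq m<N$, let
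\[
J(m):=\frac1N\sum_{y\in k',\ y\neq0}\omega^a(1+y)\,\omega^{-m}(y).
\]
Call $j\in\{0,\dots,2er-1\}$ a \emph{carry} of $m$ if $\{p^jm/N\}>\{p^j\theta\}$. Stickelberger's theorem \cite[Chapter~1, \S2]{Lan90} says that $v(J(m))$ is the number of carries of $m$; for $m=0$ and $m=a$, both are $0$ directly. For $m\leq a$, this number equals $v\binom am$.

By Fourier inversion, $\omega^a(1+y)=\sum_mJ(m)\omega^m(y)$ for $y\neq0$. Applying this with $y=c/x$ and $y=1/x$ gives, for non-zero $c\in k'$,
\begin{equation} \label{expansion}
\sum_{x\in k'}\omega^a\big(x(x+1)(x+c)\big)=N\sum_{m+m'\equiv3a\bmod N}J(m)J(m')\,\omega^m(c).
\end{equation}

\begin{lem} \label{lower bound}
In each term of (\ref{expansion}), every $j$ with $\epsilon(p^ji)=1$ is a carry of $m$ or of $m'$. Consequently $v(S_f(\chi_i))\geq n(i)$ for every cubic $f$.
\end{lem}

\begin{proof}
If $j$ were a carry of neither, then
\[
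0\leq\{p^jm/N\}+\{p^jm'/N\}\leq2\{p^j\theta\}<3\{p^j\theta\}<1,
\]
which contradicts $m+m'\equiv3a\bmod N$. So (\ref{expansion}) has valuation at least $r\,n(i)$.

By \cite[Theorem~5.39]{LN97}, there are algebraic numbers $\xi_1,\xi_2$ with $\sum_{x\in k'}\omega^a(f(x))=-\xi_1^r-\xi_2^r$ for all $r$. When $3\mid r$, the polynomial $f$ splits over $k'$, and this sum is a root of unity times a sum (\ref{expansion}). Thus the rational function $\sum_{j\geq1}(\xi_1^{3j}+\xi_2^{3j})X^j$ converges for $v(X)>-3n(i)$, and has no pole there. Hence $\xi_1$ and $\xi_2$ have valuation at least $n(i)$, and so does $S_f(\chi_i)=-\xi_1-\xi_2$.
\end{proof}

To see that the bound is attained, we need a term of (\ref{expansion}) with no further carries.

\begin{lem} \label{binomial lemma}
Let $A,B,C\geq0$ be integers with $B+C=2A$. There are integers $m,m'\in[0,A]$ with $m+m'=B$ and
\[
v\left(\binom Am\binom A{m'}\right)\leq\sum_{j\geq1}\max\Big(0,\ 2\lfloor A/p^j\rfloor-\lfloor B/p^j\rfloor-\lfloor C/p^j\rfloor\Big).
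\]
\end{lem}

\begin{proof}
Say that a $2\times2$ matrix of non-negative integers has \emph{level $j$} if both row sums are at most $\lfloor A/p^j\rfloor$, and the column sums are at most $\lfloor B/p^j\rfloor$ and $\lfloor C/p^j\rfloor$ respectively. If some row and some column both fall short of their bounds, their common entry can be increased. So any matrix of level $j$ can be increased to one whose entries add up to
\[
t_j:=\min\big(2\lfloor A/p^j\rfloor,\ \lfloor B/p^j\rfloor+\lfloor C/p^j\rfloor\big).
\]
Also, $p$ times a matrix of level $j$ has level $j-1$.

Start with the zero matrix at a high level, and alternately multiply by $p$ and increase. At level $0$ we reach a matrix with row sums $A,A$ and column sums $B,C$, whose four entries $x$ satisfy $\sum_x\lfloor x/p^j\rfloor\geq t_j$ for all $j$. Let $m,m'$ be its first column. By Legendre's formula, the valuation in question is $\sum_{j\geq1}\big(2\lfloor A/p^j\rfloor-\sum_x\lfloor x/p^j\rfloor\big)$, which gives the bound.
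\end{proof}

\begin{proof}[Proof of Theorem~\ref{valuation theorem}]
Since $v(2q)\geq e\geq n(i)$, Lemma~\ref{lower bound} shows that the minimum is at least $n(i)$. If $2i=0$, equality follows from Lemma~\ref{special values}(1). If $n(i)=e$, it follows from Lemma~\ref{special values}(3).

In the remaining case, $n(i)<e$ and $\epsilon$ vanishes somewhere on the orbit of $i$. Replacing $i$ by $pi$ applies the Frobenius automorphism of $W$ to $S_f(\chi_i)$, so we may assume $\frac13<\theta<\frac12$. It suffices to find $c\in\FF_q^*$ with $v(S_c)=n(i)$; such a $c$ differs from $1$, because $S_1=q$.

We use (\ref{expansion}) with $k'=k$. Put
\[
a_0=q-i,\qquad a_1=i-1,\qquad b_\nu=3a_\nu-(q-1)\quad(\nu=0,1).
\]
Then $a=a_0+qa_1$, $3a-N=b_0+qb_1$ and $0\leq b_\nu<q$. Write $m=m_0+qm_1$ and $m'=m_0'+qm_1'$ in base $q$. Call the pair $(m,m')$ \emph{minimal} if its term in (\ref{expansion}) has valuation exactly $n(i)$.

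Since $\epsilon(i)=\epsilon(qi)=0$, Lemma~\ref{lower bound} shows that a minimal pair has no carry at $j=0$ or $j=e$. For $m$, this says $m_0+qm_1\leq a_0+qa_1$ and $m_1+qm_0\leq a_1+qa_0$. Hence $m_\nu\leq a_\nu$, and likewise $m_\nu'\leq a_\nu$. From $0\leq m+m'\leq 2a$ we get $m+m'=3a-N$. From $0\leq m_0+m_0'\leq2a_0<b_0+q$ we then get $m_0+m_0'=b_0$. So every minimal pair satisfies
\begin{equation} \label{blocks}
0\leq m_\nu,m_\nu'\leq a_\nu,\qquad m_\nu+m_\nu'=b_\nu\qquad(\nu=0,1).
\end{equation}
Conversely, every solution of (\ref{blocks}) gives a term of (\ref{expansion}), and its valuation is
\[
v_0(m_0)+v_1(m_1),\qquad\text{where}\quad v_\nu(x):=v\left(\binom{a_\nu}{x}\binom{a_\nu}{b_\nu-x}\right).
\]

Apply Lemma~\ref{binomial lemma} to $(A,B,C)=(a_\nu,b_\nu,q-1-a_\nu)$. The summands with $j\geq e$ vanish. For $1\leq j<e$, let $u$ be the least non-negative residue of $a_\nu$ modulo $p^j$. Then $B\equiv3u+1$ and $C\equiv -1-u$ modulo $p^j$. So the $j$-th summand is $1$ if $3u+1<p^j$, and is $0$ otherwise. On the other hand, $q^2\theta=a+\theta$ and $q\theta=a_1+1-\theta$ give
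\[
\{p^{2e-j}\theta\}=\frac{u+\theta}{p^j}\quad\text{for }\nu=0,\qquad\{p^{e-j}\theta\}=\frac{u+1-\theta}{p^j}\quad\text{for }\nu=1.
\]
Both $3\theta$ and $3(1-\theta)$ lie strictly between $1$ and $2$. So these fractional parts are less than $\frac13$ exactly when $3u+1<p^j$. Summing over $j$ and $\nu$ gives $\min v_0+\min v_1\leq n(i)$.

Minimal pairs therefore exist. They are precisely the solutions of (\ref{blocks}) in which $m_0$ minimizes $v_0$ and $m_1$ minimizes $v_1$. Let $m_\nu^*$ be the least minimizer of $v_\nu$. On $\FF_q^*$ we have $\omega^m=\omega^{m_0+m_1}$, and (\ref{blocks}) implies
\[
0\leq m_0+m_1\leq a_0+b_1=2a_1<q-1.
\]
Hence exactly one minimal pair has $m_0+m_1\equiv m_0^*+m_1^*\bmod(q-1)$. By (\ref{expansion}), the sum $\sum_{c\in\FF_q^*}\omega(c)^{-m_0^*-m_1^*}S_c$ then has valuation exactly $n(i)$. So does at least one $S_c$.
\end{proof}

\section{The $\mu_d$-module structure of $E_d(K)$}

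Fix a generator $\sigma=[\zeta_d]$ of $\mu_d$. Put
\[
\Psi:=\sum_{0\leq j<d/g}\sigma^{gj},\qquad\Phi:=1+\sigma+\sigma^2,\qquad R:=\ZZ[\mu_d]/(\Psi).
\]
The characters $\chi_i$ with $i\in I$ embed $R$ in $W^I$. By Lemma~\ref{fibers}(3), $\Lambda$ is an $R$-module. We write $\overline V$ for the image of $V$ in $\Lambda$, and we now regard $H$ as taking values in $R\otimes\QQ$. Proposition~\ref{height prop} then reads $H(P_{f,\alpha},P_{f,\alpha})=\Theta_f$.

\begin{cor} \label{rank one}
The module $\Lambda\otimes\QQ=\overline V\otimes\QQ$ is free of rank one over $R\otimes\QQ$, and $E_d(\bar k(t))=E_d(K)$.
\end{cor}

\begin{proof}
By Theorem~\ref{valuation theorem} and Proposition~\ref{height prop}, each of the $d-g$ characters $\chi_i$ occurs in $\overline V\otimes\CC$. Lemma~\ref{fibers}(3) gives the first claim. In particular $\Gal(\bar k/k)$ acts trivially on $\Lambda$. So the difference between a point and any of its conjugates is torsion. It also meets all identity components, by Lemma~\ref{fibers}(1), and is therefore zero.
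\end{proof}

\begin{lem} \label{integrality}
The form $B:=\Phi^{-1}H$ takes values in $R$, and $B(P,P)\,Q=B(Q,P)\,P$ for all $P,Q\in\Lambda$.
\end{lem}

\begin{proof}
By Lemma~\ref{fibers}(2), the element $A=\sum_\zeta\langle P,[\zeta]Q-Q\rangle[\zeta]$ lies in $\ZZ[\mu_d]$. Its image in $R$ is $H(P,Q)$. If $g=1$, then $\Phi$ is a unit of $R$. If $g=3$, then the characters of order $3$ kill $A$, by Lemma~\ref{fibers}(3), so $\Phi$ divides $A$. The identity holds because $\Lambda\otimes\QQ$ has rank one and $B$ is linear in its first variable.
\end{proof}

For the primes $\ell\neq p$ we use two known results on Fermat surfaces.
\begin{itemize}
\item (Shimada \cite[Theorem~1.1 and Corollary~1.2]{Shm01}.) The lines on $\F_d$ span a lattice of rank $b_2(\F_d)$ whose discriminant is, up to sign, a power of $p$. Hence they generate the free $\ZZ_\ell$-module $H^2(\F_d,\ZZ_\ell(1))$.
\item (Pham \cite{Pha65}; see \cite[Corollary~2.2]{Loo10}.) Let $u_j\in T$ multiply $x_j$ by $\zeta_d$. The complex Fermat surface of degree $d\geq3$ has a class $\eta$ in its second integral cohomology with
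\[
\sum_{\tau\in T}(\eta\cdot\tau\eta)\,\tau=-(1-u_0)(1-u_1)(1-u_2)\big(1-(u_0u_1u_2)^{-1}\big).
\]
\end{itemize}

\begin{prop} \label{away from p}
For each prime $\ell\neq p$ we have $\overline V\otimes\ZZ_\ell=\Lambda\otimes\ZZ_\ell$, and this module is free of rank one over $R\otimes\ZZ_\ell$.
\end{prop}

\begin{proof}
Let $\m$ be a maximal ideal of $R\otimes\ZZ_\ell$. It is enough to find $P\in\overline V\otimes\ZZ_\ell$ with $B(P,P)\notin\m$. Indeed, by Lemma~\ref{integrality}, such a $P$ is a basis of the localization of $\Lambda\otimes\ZZ_\ell$ at $\m$.

\emph{Case 1: $\sigma^2\not\equiv1\bmod\m$.} The surface $\F_d$ lifts to $W$ together with its $T$-action. By smooth and proper base change and Shimada's theorem, we may view $\eta$ as a $\ZZ_\ell$-combination of lines on $\F_d$. Lemma~\ref{height lemma} gives
\[
H(\phi_*\eta,\phi_*\eta)=(1-\sigma)^3(1-\sigma^{-3})=-\sigma^{-3}(1-\sigma)^4\,\Phi.
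\]
By Lemma~\ref{lines lemma}, $P=(\sigma^2-1)\phi_*\eta$ lies in $\overline V\otimes\ZZ_\ell$, and the formula shows that $B(P,P)\notin\m$.

\emph{Case 2: $\sigma\equiv-1\not\equiv1\bmod\m$.} Then $d$ is even. Lemma~\ref{special values}(1) supplies a cubic $f$ with $\Theta_f\equiv1\bmod\m$. Take $P=P_{f,\alpha}$.

\emph{Case 3: $\sigma\equiv1\bmod\m$.} Then $\ell$ divides $d/g$, because $\Psi=0$ in $R$. Take $P=P_{f,\alpha}$ with $f$ irreducible. Since $f$ has no root in $k$, the augmentation of $\Theta_f$ is $2q-q^2\equiv-3\bmod d$. If $g=1$, then $\ell\neq3$ and we are done.

If $g=3$, Lemma~\ref{special values}(2) shows that the characters of order $3$ kill $\Theta_f-3\Psi$. So $\Theta_f-3\Psi=\Phi A$ with $A\in\ZZ[\mu_d]$, and $A$ represents $B(P,P)$. Its augmentation is
\[
\frac{2q-q^2-d}{3}=-1+d-\frac{d^2}{3}\equiv-1\bmod d.
\]
Thus $B(P,P)\notin\m$ here too.
\end{proof}

We now consider the prime $p$. Since $p\nmid d$, we have $R\otimes\ZZ_p=\prod_oR_o$, where $o$ runs over the orbits of $p$ on $I$. Each $R_o$ is a discrete valuation ring with uniformizer $p$, and $R_o\otimes_{\ZZ_p}W=W^o$. Correspondingly $\Lambda\otimes\ZZ_p=\bigoplus_o\Lambda_o$, where $\Lambda_o$ is free of rank one over $R_o$. Choose a generator $G_o$ of $\Lambda_o$.

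Let $M=H^2_{\mathrm{cris}}(\F_d/W)$, with Frobenius $F$. By \cite[Th\'eor\`eme~1.5]{Del73}, the Hodge cohomology of the lift of $\F_d$ to $W$ is free and commutes with base change, and the Hodge spectral sequence degenerates. So $M$ is free, $M/pM=H^2_{\mathrm{dR}}(\F_d)$, and $H^0(\F_d,\Omega^1)=H^1(\F_d,\OO)=0$. For $i\in I$, let $M_i\subseteq M$ be the summand on which every $\tau^*$, for $\tau\in T$, acts as $\chi_i(\bar\tau)$.

\begin{lem} \label{crystal}
The following hold.
\begin{enumerate}
\item Each $M_i$ has rank one, the cup product $M_i\times M_{-i}\to W$ is perfect, and $FM_i=p^{1+\epsilon(i)}M_{pi}$.
\item The Chern class map $\NS(\F_d)/p\to M/pM$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over $\CC$, the eigenspace for a tuple $(i_0,\dots,i_3)$ of non-zero residues with sum zero is a line. It has Hodge type $(2-r,r)$, where $r+1=\sum\{i_j/d\}$; see \cite[\S2]{Loo10}. For $(i,i,i,-3i)$ this gives $2-r=1+\epsilon(i)$. Perfectness is Poincar\'e duality.

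The map $F$ is semilinear and commutes with $T$, so $FM_i\subseteq M_{pi}$. Mazur's theorem \cite[Theorem~8.26]{BO78} says that the image of $F^{-1}(p^jM)$ in $M/pM$ is the $j$-th step of the Hodge filtration. This gives the exponent.

(2) This is the argument used for K3 surfaces in \cite{Del81}. Let $Z^1$ be the sheaf of closed $1$-forms. The map is the composite
\[
\Pic(\F_d)/p\to H^1(\OO^*/\OO^{*p})\to H^1(Z^1)\to\mathbb H^2(\Omega^{\geq1})\to H^2_{\mathrm{dR}}.
\]
The first and third arrows are always injective. The second is injective because $Z^1/d\log\OO^*\cong\Omega^1$ in the \'etale topology and $H^0(\Omega^1)=0$. The fourth is injective because $H^1(\OO)=0$.
\end{proof}

\begin{prop} \label{at p}
For $i\in o$ we have $v\big(\chi_i(H(G_o,G_o))\big)=h(i)$.
\end{prop}

\begin{proof}
Choose $D$ in the $o$-component of $\Cl(Y)\otimes\ZZ_p$ with $\Sigma D=G_o$, and put $A=d^{-2}\rho^*D$. Then $\phi_*A=G_o$, so $A$ is not divisible by $p$ in $\NS(\F_d)\otimes\ZZ_p$. Its class in $M$ has the form $c=\sum_{i\in o}c_i$ with $c_i\in M_i$, and $Fc=pc$.

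Write $v(c_i)$ for the valuation of $c_i$ with respect to a basis of $M_i$. Lemma~\ref{crystal} gives $v(c_{pi})=v(c_i)+\epsilon(i)$ and $\min_{i\in o}v(c_i)=0$. In terms of the walk attached to $i$, this means
\[
v(c_{p^ji})=w_j-\min w.
\]
Since $\epsilon(p^{j+e}i)=-\epsilon(p^ji)$, we have $w_{j+e}=w_e-w_j$. Hence $\max w=w_e-\min w$, and
\[
v(c_i)+v(c_{-i})=w_e-2\min w=h(i).
\]
By Lemma~\ref{height lemma}, $\chi_i(H(G_o,G_o))=-d^3\,(c_i\cdot c_{-i})$. The pairing is perfect, so this has valuation $h(i)$.
\end{proof}

\section{Proofs of Theorems~\ref{main theorem 1} and \ref{main theorem 2}}

\begin{proof}[Proof of Theorem~\ref{main theorem 1}]
The group structure follows from Lemma~\ref{fibers} and Corollary~\ref{rank one}.

(1) By Proposition~\ref{away from p}, $E_d(K)/V=\Lambda/\overline V$ is a finite $p$-group. Write the $o$-component of $P_{f,\alpha}$ as $rG_o$ with $r\in R_o$. The involution of $R_o$ preserves its valuation. So Propositions~\ref{height prop} and \ref{at p} give, for $i\in o$,
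\[
v\big(2q-S_f(\chi_i)\big)=2v(r)+h(i).
\]
By Theorem~\ref{valuation theorem}, the least value of $v(r)$ is $\delta(i)$. The $o$-component of $\overline V\otimes\ZZ_p$ is therefore $\overline V_o=p^{\delta(i)}\Lambda_o$, which proves (1).

(2) In one period, the walk of $i$ takes $n(i)$ steps up and $n(i)$ steps down. So $h(i)=n(i)$ if and only if its non-zero steps, read cyclically, change sign at most twice. The second half of the period is the negative of the first, so the number of sign changes is either $0$ or twice an odd number. Thus $\delta(i)>0$ if and only if there are at least six sign changes.

This is impossible for $e\leq2$. For $p=2$, a step $\pm1$ is never directly followed by a step $\mp1$, so it is impossible for $e\leq5$. In the other cases, it is enough to find $i$ for which $1,-1,1$ occur in this order among the first $e$ steps.

For $p$ odd and $e\geq3$, take $i=\lfloor d/(p+1)\rfloor$. Then $i/d=(1-x)/(p+1)$ with $x\in\{0,2/d\}$. The first three fractional parts are
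\[
\frac{1-x}{p+1}<\frac13,\qquad\frac{p(1-x)}{p+1}\geq\frac34\cdot\frac{26}{28}>\frac23,\qquad0<\frac{1-p^2x}{p+1}<\frac13.
\]
For $p=2$ and $e\geq6$, take the integer $i$ nearest to $d/5$. Then $\{i/d\}$, $\{4i/d\}$, $\{16i/d\}$ differ from $\frac15$, $\frac45$, $\frac15$ by at most $\frac{8}{65}<\frac{2}{15}$, and so give the steps $1,-1,1$.

(3) The sum defining $\gamma_\zeta$ is fixed by the Frobenius of $W$. It therefore lies in $\ZZ_p$, and $\gamma_\zeta$ exists. Put $\gamma=\sum_\zeta\gamma_\zeta[\zeta]$. Orthogonality of characters and $d\equiv1\bmod q$ give $\chi_i(\gamma)\equiv p^{e-\delta(i)}\bmod q$ for $i\in I$. By (1), for every orbit $o$,
\[
\gamma\overline V_o\subseteq q\Lambda_o\qquad\text{and}\qquad\overline V_o+q^{-1}\gamma\overline V_o=\Lambda_o.
\]
The inclusion shows that $\gamma P_{f,\alpha}$ is divisible by $q$ in $\Lambda$. The equality shows that the points $Q_{f,\alpha}$ generate the $p$-group $\Lambda/\overline V$.
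\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem 2}]
By Lemma~\ref{fibers} and Corollary~\ref{rank one}, the group $\NS(\E_d)$ has rank $b_2$ and is generated by curves defined over $k$. So the Tate conjecture holds for $\E_d/k$, and Frobenius acts on $H^2$ as the scalar $q^2$. The Artin--Tate formula then holds, by \cite{Mil75}; see \cite{LLR05} for the case $p=2$. Since $\Br(\E_d/k)\cong\Sha(E_d/K)$ \cite[Lecture~3]{Ulm11} and $\chi(\OO_{\E_d})=\lceil d/3\rceil$, it reads
\[
|\Sha(E_d/K)|\cdot|\disc\NS(\E_d)|=q^{2(\lceil d/3\rceil-1)}=\prod_{i\in I}p^{n(i)}.
\]
For the last equality, note that $\epsilon$ takes the value $1$ exactly $\lceil d/3\rceil-1$ times.

The trivial lattice has discriminant $\pm 3d\cdot(3/g)$, and the torsion has order $3$. So by \cite[\S8]{Shi90},
\[
|\disc\NS(\E_d)|=\frac dg\Reg(E_d/K).
\]
By the previous formula this is a power of $p$, and it remains to find its valuation.

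The $\chi_i$-components $G_i$ of the generators $G_o$ form a basis of $\Lambda\otimes W$. We have $\langle G_i,G_j\rangle=0$ unless $i+j=0$, and $d\langle G_i,G_{-i}\rangle=\chi_i(H(G_o,G_o))$. Proposition~\ref{at p} now gives $v(\Reg(E_d/K))=\sum_ih(i)$. Both formulas follow, the second by Theorem~\ref{main theorem 1}(1).
\end{proof}

\begin{rmk} \label{lines remark}
The index of $\phi_*\NS(\F_d)$ in $\Lambda$ is divisible by every prime $\ell\neq3$ dividing $d$. In particular it is even for odd $q$. To see this, let $A\in\NS(\F_d)$. The $T$-invariant class $\sum_\tau\tau A$ is $d^2\deg A$ times the hyperplane class. Lemma~\ref{height lemma} therefore shows that $H(\phi_*A,\phi_*A)$ lies in the ideal $(\ell,\sigma-1)$. For irreducible $f$, the element $\Theta_f$ does not. So $P_{f,\alpha}$ has order divisible by $\ell$ modulo the image of $\phi_*$.
\end{rmk}

\begin{rmk}
Theorem~\ref{main theorem 1} also gives generators, modulo torsion, when the exponent $d$ in (\ref{the curve}) is replaced by any divisor of $q+1$. Such a curve is $E_d$ over the fixed field of a subgroup $G\leq\mu_d$, and the trace $\Lambda\to\Lambda^G$ is surjective. Indeed, $\Lambda\otimes\ZZ_\ell\cong R\otimes\ZZ_\ell$ for all primes $\ell$, so it suffices to check this for $R$. The ideal $(\Psi)$ is a permutation module, so $H^1(G,(\Psi))=0$. Hence $R^G$ is the image of $\ZZ[\mu_d]^G$, which consists of traces.
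\end{rmk}

\section{Proof of Theorem~\ref{main theorem 3}}

Call the cubics $f(s)$ and $a^{-3}f(as+b)$ \emph{equivalent}, for $a\in\FF_q^*$ and $b\in\FF_q$. Equivalent cubics have the same sums $S_f(\chi)$. The following estimate is needed only for part (3) of the theorem.

\begin{prop} \label{few zeros}
If $\chi^2$ has order at least $6$, then $S_f(\chi)=2q$ for only $O(q^{3/4})$ equivalence classes of irreducible cubics. The implied constant is absolute.
\end{prop}

\begin{proof}
Fix an irreducible cubic $f_\infty$, and put $f_\lambda(s)=s^3f_\infty(\lambda+1/s)/f_\infty(\lambda)$. The group $PGL_2(\FF_q)$ is transitive on $\FF_{q^3}\setminus\FF_q$. So every irreducible cubic is equivalent to some $f_\lambda$ with $\lambda\in\PP^1(\FF_q)$.

Let $Z$ be the affine $\lambda$-line over $\FF_q$ with the roots of $f_\infty$ removed. Let $\HH$ be the lisse $\overline\QQ_\ell$-sheaf on $Z$ given by the first cohomology of the smooth projective curves $z^d=f_\lambda(u)$. Consider the endomorphisms of $\HH$ that
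\begin{itemize}
\item commute with $\mu_d$ and are skew for the cup product;
\item have trace zero on the eigenspaces $\HH_\chi$ and $\HH_{\chi^{-1}}$, and vanish on all other eigenspaces.
\end{itemize}
Frobenius exchanges $\HH_\chi$ and $\HH_{\chi^{-1}}$, so these endomorphisms form a sheaf of Lie algebras defined over $\FF_q$. It is pure of weight zero, and over $k$ it is $\mathfrak{sl}(\HH_\chi)$, with $\HH_\chi$ of rank two. This gives a representation
\[
\pi_1(Z)\to\operatorname{Aut}(\mathfrak{sl}_2)=PGL_2.
\]
Let $1,y_\lambda,y_\lambda^{-1}$ be the eigenvalues on $\mathfrak{sl}_2$ of the Frobenius at $\lambda\in\FF_q$. If $S_{f_\lambda}(\chi)=2q$, then both eigenvalues of its square on $\HH_\chi$ equal $-q$, and so $y_\lambda^2=1$.

We claim that the geometric monodromy is Zariski dense in $PGL_2$. Over $\bar k$, an affine change of variable takes the roots of $f_\lambda$ to $0,-1,-c$, where $c$ is a fractional linear function of $\lambda$. Up to a rank one twist and the replacement of $\chi$ by $\chi^{-1}$, the sheaf $\HH_\chi$ thereby becomes the multiplicative convolution of the rank one sheaves $\psi^2(x)\psi(1+x)$ and $\psi(1+x)$. This is a hypergeometric sheaf with characters $\{1,\psi^2\}$ at $c=0$ and $\{\psi,\psi^3\}$ at $c=\infty$. These sets are disjoint. By \cite[Theorem~8.4.2]{Kat90}, the sheaf is irreducible and tame, and inertia at $c=1$ acts by pseudoreflections with determinant $\psi^{\pm2}$.

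Each of the three inertia groups thus has cyclic image in $PGL_2$ of order at least $6$. This excludes $A_4$, $S_4$ and $A_5$. If the monodromy normalized a torus, all inertia groups would map into that torus. So would the whole geometric fundamental group, contradicting irreducibility. This proves the claim.

The curve $Z$ has Euler characteristic $-2$. Deligne's theorem \cite[Th\'eor\`eme~3.3.1]{Del80}, applied to the irreducible representation of $PGL_2$ of dimension $2r+1\geq3$, therefore gives
\[
\Big|\sum_{\lambda\in\FF_q}\ \sum_{|j|\leq r}y_\lambda^j\Big|\leq2(2r+1)\sqrt q.
\]
Taking differences, $|\sum_\lambda(y_\lambda^{2j}+y_\lambda^{-2j})|\leq16j\sqrt q$ for $j\geq1$. So for any positive integer $N$,
\[
N^2\cdot\#\{\lambda:y_\lambda^2=1\}\leq\sum_{\lambda\in\FF_q}\Big|\sum_{0\leq j<N}y_\lambda^{2j}\Big|^2\leq qN+3N^3\sqrt q.
\]
Now take $N=\lceil q^{1/4}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem 3}]
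The criterion for finite index follows from Proposition~\ref{height prop} and Corollary~\ref{rank one}.

For the index, give $\ZZ[\mu_d]$ its standard inner product. The primitive sublattice $(\Psi)$ has an orthogonal basis of $g$ vectors of norm $d/g$. So $R$, viewed as the projection of $\ZZ[\mu_d]$ to the orthogonal complement, has determinant $(g/d)^g$. The height pairing on $RP_{f,\alpha}$ is this inner product composed with multiplication by $\Theta_f$. Its determinant is therefore $(g/d)^g\prod_{i\in I}\chi_i(\Theta_f)$. Dividing by the regulator gives the formula.

(1) This is the argument of \cite[\S6]{DO}. The cube roots of unity act freely on $k^*$ and preserve $f$. So $S_f(\chi)\equiv\psi(-1)=1\bmod3$, whereas $2q\equiv2\bmod3$.

(2) Let $\varepsilon$ be the canonical additive character of $k$. The equation $s^3-s=y$ has $1+\varepsilon(y)+\varepsilon(-y)$ solutions in $k$, and $\varepsilon(c)\neq1$. So for $\chi\neq1$,
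\[
S_f(\chi)=\big(\varepsilon(c)+\varepsilon(-c)\big)\sum_{y\in k}\psi(y)\varepsilon(y)=-\sum_{y\in k}\psi(y)\varepsilon(y).
\]
This Gauss sum has absolute value $q$.

(3) By Galois conjugation, whether $S_f(\chi)=2q$ depends only on the order of $\chi$. The number of divisors of $d$ is $q^{o(1)}$. By Proposition~\ref{few zeros}, all but $O(q^{4/5})$ classes of irreducible cubics therefore satisfy $S_f(\chi)\neq2q$ for every $\chi$ whose square has order at least $6$.

The orders still to be treated are $2,4,5,8,6,10$. If $\chi/\chi'$ has $\ell$-power order, then $\chi(\Theta_f)\equiv\chi'(\Theta_f)$ modulo the primes above $\ell$. For the first four orders and $f$ irreducible, this gives $\chi(\Theta_f)\equiv2q-q^2\equiv-3$ modulo a prime above $2$ or $5$. So $\chi(\Theta_f)\neq0$. There are at least $d/3$ classes of irreducible cubics, and this settles even $q$.

Let $q$ be odd. For the orders $6$ and $10$, we get $\chi(\Theta_f)\equiv a_f^2$ modulo a prime above $3$ or $5$. Also, $f$ is irreducible whenever $a_f$ is odd. So it suffices to find $\gg q^{9/10}$ classes of cubics with $\gcd(a_f,30)=1$.

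There are $\gg\sqrt q$ integers $a$ with $|a|\leq\sqrt q$ and $\gcd(a,30p)=1$. For each of them, the number of isomorphism classes of elliptic curves over $\FF_q$ with trace $a$ is the Kronecker class number of $a^2-4q$ \cite[Theorem~4.6]{Sch87}. By Siegel's theorem this is $\gg q^{2/5}$. Equivalent cubics give curves with the same $j$-invariant, and each $j$-invariant accounts for boundedly many curves. This completes the proof.
\end{proof}

\section{Further directions}

We end with some questions that the results above leave open.

\begin{enumerate}
\item When $V\neq E_d(K)$, the extra generators $Q_{f,\alpha}$ are specified by a division in the group law. Is there a closed formula for them, comparable to (\ref{parametrization})?
\item For $q\equiv2\bmod3$, Theorem~\ref{main theorem 3}(3) does not name the cubic, and our use of Siegel's theorem makes its threshold ineffective. Does a single cubic give a subgroup of finite index for every $q$?
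\item We have shown that $\Lambda$ is an invertible $R$-module. Its class in $\Pic(R)$ decides whether one $\mu_d$-orbit of points can generate $E_d(K)$ modulo torsion. What is this class?
\item Theorem~\ref{main theorem 2} gives only the order of $\Sha(E_d/K)$. Can the methods of \cite{Ulm14b} be adapted to find its structure as a $\ZZ_p[\mu_d]$-module?
\end{enumerate}

\end{document}
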